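\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\def\RR{{\mathbb R}}\def\CC{{\mathbb C}}\def\ZZ{{\mathbb Z}}\def\TT{{\mathbb T}}
\def\SH{{\mathscr H}}\def\SW{{\mathscr S}}\def\SF{{\mathscr F}}
\def\BC{{\rm BMC}}\def\bR{{\mathbf R}}\def\dw{\,d\omega_\kappa}

\title{\bf The dual of the Hardy spaces $H^p$, $p<1$,\\ associated with the Dunkl operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
For a root system in $\RR^d$ with a multiplicity function $\kappa\ge0$, let $H^p_\kappa$ be the Hardy space defined by the Riesz transforms of the Dunkl operators. Jiu and Li described the dual of $H^1_\kappa$ by means of Carleson measures. We extend their theorem to $p_d<p<1$, where $p_d$ depends on the dimension only: $p_1=0$, and $\frac{d-1}{d+1}\le p_d<\frac{d-1}{d}$ for $d\ge2$. The main step is that the maximal theorem for conjugate systems holds if and only if $p>p_d$, whatever the root system and the multiplicity are. Its proof replaces Dunkl subharmonicity by unique continuation from the boundary. Riesz transforms of higher order give the duality for every $0<p<1$, whereas the dual of $H^p_\kappa$ is trivial for $p<\frac{d-1}{d+1}$.

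\vskip .2in
\noindent{\bf 2020 MS Classification:} 42B30, 42B20 (Primary), 31B25, 51F15 (Secondary)
\end{abstract}

\section{Introduction and main results}

Fix a root system $R\subset\RR^d$ whose roots have length $\sqrt2$, a positive subsystem $R_+$, and a function $\kappa\ge0$ on $R$ that is invariant under the group $G$ generated by the reflections $\sigma_\alpha x=x-\langle\alpha,x\rangle\alpha$. The Dunkl operators \cite{Du}
\[
D_jf(x)=\partial_jf(x)+\sum_{\alpha\in R_+}\kappa(\alpha)\alpha_j\frac{f(x)-f(\sigma_\alpha x)}{\langle\alpha,x\rangle},\qquad 1\le j\le d,
\]
commute with each other. The measure and the homogeneous dimension attached to them are
\[
d\omega_\kappa=W_\kappa\,dx,\quad W_\kappa(x)=\prod_{\alpha\in R_+}|\langle\alpha,x\rangle|^{2\kappa(\alpha)},\qquad N=d+2\sum_{\alpha\in R_+}\kappa(\alpha).
\]
We write $L^p_\kappa=L^p(\RR^d,d\omega_\kappa)$ and $\Delta_\kappa=\sum_{j=1}^dD_j^2$. On the half-space $\RR^{1+d}_+=\{(t,x):t>0\}$ we put $D_0=\partial_t$ and $\nabla_{\tilde\kappa}=(D_0,\dots,D_d)$, and we call $u$ $\tilde\kappa$-harmonic if $(\partial_t^2+\Delta_\kappa)u=0$.

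Let $\mathcal R_0$ be the identity, and let $\mathcal R_j$, $1\le j\le d$, be the $\kappa$-Riesz transform, that is, the Dunkl multiplier $-i\xi_j/|\xi|$. Given an order $m\ge1$, set
\[
\bR f=(\mathcal R_{i_1}\cdots\mathcal R_{i_m}f)_{(i_1,\dots,i_m)\in\{0,\dots,d\}^m}.
\]
Let $H_{\kappa,0}$ be the class of Schwartz functions whose Dunkl transforms have compact support in $\RR^d\setminus\{0\}$. For $0<p\le1$ the ``real'' Hardy space $H^p_{\kappa,m}$ is the completion of $H_{\kappa,0}$ with respect to $\|f\|_{H^p_{\kappa,m}}=\|\bR f\|_{L^p_\kappa}$. The principal case is $H^p_\kappa=H^p_{\kappa,1}$, where $\bR f=(f,\mathcal R_1f,\dots,\mathcal R_df)$. By a density lemma of \cite{JL}, $H^1_\kappa$ is the space studied in that paper.

A {\em system of order $m$} is a $C^2$ function $F=(F_I)_{I\in\{0,\dots,d\}^m}$ on $\RR^{1+d}_+$ that is symmetric in its $m$ indices and satisfies the generalized Cauchy--Riemann equations
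\begin{equation}\label{CR}
D_jF_{lJ}=D_lF_{jJ}\quad(0\le j<l\le d),\qquad \sum_{j=0}^dD_jF_{jJ}=0,\qquad J\in\{0,\dots,d\}^{m-1}.
\end{equation}
The ``analytic'' Hardy space $\SH^p_{\kappa,m}$ consists of the systems with $\|F\|_{\SH^p_{\kappa,m}}=\sup_{t>0}\|F(t,\cdot)\|_{L^p_\kappa}<\infty$. We write $F^*(x)=\sup_{|y-x|<t}|F(t,y)|$.

For $\kappa=0$ these spaces go back to Stein and Weiss \cite{SW}, Calder\'on and Zygmund \cite{CZ}, and Fefferman and Stein \cite{FS}. Subharmonicity of a power of $|F|$ gives their theory for $p>(d-1)/(d+m-1)$, and the duals for $p<1$ were found in \cite{DRS,Wa}. Wolff \cite{Wo} discovered that the first-order theory breaks down for small $p$ in higher dimensions; see also Aleksandrov and Kargaev \cite{AK}.

For general root systems, Anker, Dziuba\'nski and Hejna \cite{ADH} treated $H^1_\kappa$ through a subharmonicity theorem whose exponent $q<1$ depends on $R$ and $\kappa$. Atoms were obtained in \cite{DH1}. Jiu and Li \cite{JL} proved that the dual of $H^1_\kappa$ is a space $\BC_\kappa$ defined by Carleson measures; further results for $p=1$ are in \cite{DH4,DL}. For $p<1$, conjugate systems have been studied in rank one \cite{MS,LL,Hu}, down to the subharmonicity exponent $2\kappa/(2\kappa+1)$, which tends to $1$ as $\kappa\to\infty$. There is also a theory of Hardy spaces defined by square functions. It includes duality for $p$ close to $1$ \cite{THHLL} and atomic decompositions for all $0<p\le1$ \cite{DH5,DH6}. The difficulty specific to $H^p_\kappa$ is a different one, namely to bound anything at all by the $L^p_\kappa$ quasi-norm of $\bR f$.

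We show that the root system and the multiplicity impose no restriction on $p$. Let $p_{d,m}$ be the infimum of the $p\in(0,1]$ for which the Riesz transforms of order at most $m$ control the Euclidean $H^p(\RR^d)$ quasi-norm (Definition \ref{crit}). The following statements hold for every $R$ and every $\kappa\ge0$.
\begin{itemize}
\item[(A)] For $p_{d,m}<p<1$, the dual of $H^p_{\kappa,m}$ and of $\SH^p_{\kappa,m}$ is the space $\BC^p_\kappa$ of functions $\varphi$ whose $\kappa$-Poisson integrals satisfy
\[
\iint_{T(B)}t^{2k-1}|\nabla^k_{\tilde\kappa}u_\varphi|^2\dw\,dt\lesssim\omega_\kappa(B)^{2/p-1}
\]
on the tents over all balls $B$, where $k>N(1/p-1)$ is an integer (Theorem \ref{dual}).
\item[(B)] For $0<p\le1$, the inequality $\|F^*\|_{L^p_\kappa}\lesssim\|F(0,\cdot)\|_{L^p_\kappa}$ holds for the systems generated by $H_{\kappa,0}$ if and only if $p>p_{d,m}$ (Theorem \ref{max}).
\item[(C)] If $d\ge2$, then $\frac{d-1}{d+1}\le p_{d,1}<\frac{d-1}d$, and the dual of $H^p_\kappa$ is $\{0\}$ for $p<\frac{d-1}{d+1}$ (Theorems \ref{upper} and \ref{lower}).
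\end{itemize}
The classical theory gives $p_{d,m}\le(d-1)/(d+m-1)$. So the duality theorem of \cite{JL} extends to $H^p_\kappa$ for all $0<p<1$ when $d=1$. When $d\ge2$ it extends to the whole Stein--Weiss range, to its endpoint, and slightly beyond. For $d\ge2$ we do not determine the value of the Euclidean constant $p_{d,1}$, nor the dual of $H^p_\kappa$ for $\frac{d-1}{d+1}\le p\le p_{d,1}$.

The idea behind (B) is the following. Away from the reflecting hyperplanes, (\ref{CR}) is the Euclidean system perturbed by terms of order zero with analytic coefficients. Small boundary values on a small ball therefore make $F$ small high above that ball, and an interior gradient estimate carries this information across the hyperplanes.

Section 2 collects the known results that we use. Section 3 contains the local theorem for perturbed Euclidean systems. Statements (B), (A) and (C) are proved in Sections 4, 5 and 6, respectively.

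We write $X\lesssim Y$ if $X\le CY$ with a constant independent of the functions and variables involved, and $X\asymp Y$ if also $Y\lesssim X$. Further, $|E|_\kappa=\omega_\kappa(E)$, $d(x,y)=\min_{\sigma\in G}|x-\sigma y|$, $\mathbf 0=(0,\dots,0)$, and $\SW$ is the Schwartz class. A point is {\em regular} if it lies on no reflecting hyperplane. For a scalar or vector function $u$ we put $\bar u(t,x)=(\sum_{\sigma\in G}|u(t,\sigma x)|^2)^{1/2}$.

\section{Some facts in the Dunkl theory and in the Euclidean theory}

\subsection{The Dunkl transform and kernels of multipliers}

We refer to \cite{dJ} and \cite[Sections 2 and 3]{JL} for background. From the estimate $|B(x,r)|_\kappa\asymp r^d\prod_{\alpha\in R}(|\langle\alpha,x\rangle|+r)^{\kappa(\alpha)}$ one gets, for $r\le r'$,
\begin{equation}\label{vol}
r^N\lesssim|B(x,r)|_\kappa\lesssim r^d(r+|x|)^{N-d},\qquad
\Big(\frac{r'}r\Big)^d\lesssim\frac{|B(x,r')|_\kappa}{|B(x,r)|_\kappa}\lesssim\Big(\frac{r'}r\Big)^N.
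\end{equation}
The Dunkl transform $\SF_\kappa f(\xi)=c_\kappa\int f(x)E_\kappa(-i\xi,x)\dw(x)$ is unitary on $L^2_\kappa$, is an automorphism of $\SW$, and turns $D_j$ into multiplication by $i\xi_j$. Its kernel satisfies $|\partial_\xi^\beta E_\kappa(i\xi,x)|\le|x|^{|\beta|}$. Functions in $H_{\kappa,0}$ are orthogonal to all polynomials with respect to $\omega_\kappa$.

We write $a(D)=\SF_\kappa^{-1}a\SF_\kappa$. The $\kappa$-Poisson semigroup is $P_t=e^{-t|D|}$, with symmetric kernel $P_t(x,y)$. Each $f\in H_{\kappa,0}$ generates the system $F_f(t,\cdot)=P_t\bR f$, which decreases rapidly in $(t,x)$ together with its derivatives. Fix a real radial $\psi\in C^\infty$, supported in $\{1/2\le|\xi|\le2\}$, with $\sum_{j\in\ZZ}\psi(2^{-j}\xi)=1$ for $\xi\ne0$, and put $\Psi_j=\psi(2^{-j}D)$.

By \cite[Proposition 5.1]{DH2} (see also \cite{DH3}) and dilation, for $a\in\SW$ and every $M>0$ the kernel of $a(rD)$ with respect to $\omega_\kappa$ is bounded by
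\begin{equation}\label{DH}
C\,|B(x,r)|_\kappa^{-1}\big(1+d(x,y)/r\big)^{-M}.
\end{equation}
By the Banach--Steinhaus theorem, $C$ is uniform for $a$ in a bounded subset of $\SW$.

\begin{lemma}\label{kernel}
Let $s\ge0$, and suppose that $|\partial^\beta a(\xi)|\le C_\beta|\xi|^{s-|\beta|}$ for all $\beta$ and all $\xi\ne0$. For $t\ge0$ let $\Phi_{t,j}(x,y)$ be the kernel of $a(D)P_t\Psi_j$. Then $\Phi_{t,j}(x,\cdot)\in H_{\kappa,0}$ and, for every $M$,
\begin{equation}\label{ker1}
\|\Phi_{t,j}(x,\cdot)\|_{H^p_{\kappa,m}}\lesssim2^{js}(1+2^jt)^{-M}|B(x,2^{-j})|_\kappa^{1/p-1}.
\end{equation}
If $s>0$ and $\rho=t+d(x,y)>0$, then
\begin{equation}\label{ker2}
\sum_{j\in\ZZ}|\Phi_{t,j}(x,y)|\lesssim\rho^{-s}|B(y,\rho)|_\kappa^{-1}.
\end{equation}
\end{lemma}

\begin{proof}
The functions $2^{-js}(1+2^jt)^Ma(2^j\xi)e^{-2^jt|\xi|}\psi(\xi)$ form a bounded subset of $\SW$. Hence (\ref{DH}) gives
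\[
|\Phi_{t,j}(x,y)|\lesssim2^{js}|B(x,2^{-j})|_\kappa^{-1}(1+2^jt)^{-M}(1+2^jd(x,y))^{-M}.
\]
Applying $\bR$ in $y$ replaces $a$ by symbols of the same kind. By (\ref{vol}), integration in $y$ now gives (\ref{ker1}). Summation in $j$ gives (\ref{ker2}), since $|B(x,\rho)|_\kappa\asymp|B(y,\rho)|_\kappa$.
\end{proof}

\subsection{The $\tilde\kappa$-harmonic functions}

Regard $R$ as a root system in $\RR^{1+d}$, and let $\tau_X$ denote the generalized translation there. Let $\phi(X)=\phi_0(|X|^2)\ge0$ be smooth, supported in the unit ball and of integral one, and put $\phi_r=r^{-N-1}\phi(\cdot/r)$. The mean value theorem \cite[Theorem 3.1]{GR}, integrated over the radius, shows that every $\tilde\kappa$-harmonic function on $\RR^{1+d}_+$ satisfies
\begin{equation}\label{mean}
u(X)=\iint u(Y)\,(\tau_X\phi_r)(-Y)\dw(y)\,ds,\qquad X=(t,x),\ Y=(s,y),\ 0<r\le t/4.
\end{equation}

\begin{lemma}\label{submean}
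Let $u$ be continuous on $\RR^{1+d}_+$ and satisfy (\ref{mean}). Then for $q>0$ and $0<r\le t/4$,
\[
\bar u(t,x)+r|\nabla u(t,x)|\lesssim\Big(\frac1{r|B(x,r)|_\kappa}\int_{t-r}^{t+r}\int_{B(x,r)}\bar u^q\dw\,ds\Big)^{1/q},
\]
where $\nabla$ is the ordinary gradient.
\end{lemma}

\begin{proof}
By R\"osler's formula \cite{Ro}, $(\tau_X\phi)(-Y)$ is an average of $\phi_0(|X|^2+|Y|^2-2\langle X,\eta\rangle)$ over points $\eta$ in the convex hull of the orbit of $Y$. The argument of $\phi_0$ is at least $|X-\eta|^2$ and at least $d(X,Y)^2$. So the kernel in (\ref{mean}) vanishes for $d(X,Y)>r$, and both it and $r$ times its $X$-gradient are dominated by the translate of a similar radial bump. By (\ref{DH}) in dimension $d+1$ they are $O(r^{-1}|B(x,r)|_\kappa^{-1})$. This settles the case $q\ge1$.

For $q<1$, let $A$ be the right-hand side, and let $S(\theta)$ be the supremum of $\bar u$ on the ball of radius $\theta r$ about $(t,x)$. The case $q=1$ gives $S(\theta)\lesssim(\theta'-\theta)^{-N-1}S(\theta')^{1-q}A^q$ for $1/2\le\theta<\theta'\le1$. Iterating as in \cite[\S9]{FS} yields $S(1/2)\lesssim A$, and the gradient bound follows from (\ref{mean}) with radius $r/2$.
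\end{proof}

\begin{proposition}\label{known}
{\rm(i) (\cite[Theorem 2.1]{JL2})} A $\tilde\kappa$-harmonic function on $\RR^{1+d}_+$ that is non-tangentially bounded almost everywhere on $\RR^d$ has finite non-tangential limits almost everywhere.

{\rm(ii) (\cite{ADH}, \cite[Section 3.4]{JL})} If $F\in\SH^1_{\kappa,1}$ and $f$ is the boundary function of $F_0$, then $F_j(t,\cdot)=P_t\mathcal R_jf$ for $0\le j\le d$.
\end{proposition}

\subsection{The Euclidean Hardy spaces}

The objects corresponding to $\kappa=0$ are denoted by $\|\cdot\|_p$, $H_0$, $\bR^0$, $P^0_t$ and $\Psi^0_j$, and $H^p$ is the usual real-variable Hardy space. We use the following facts for $0<p\le1$; see \cite{FS}, \cite[Chapter III]{St} and \cite{Tr}.

The space $H^p$ is complete, embeds in $\SW'$, contains $H_0$ densely, and the Riesz transforms act boundedly on it. For $h\in L^2$, $\|h\|_{H^p}$ is equivalent to the $L^p$ quasi-norm of each of these functions: the vertical and non-tangential Poisson maximal functions, the grand maximal function $\mathcal Gh$, the area integral, and $(\sum_j|\Psi^0_jh|^2)^{1/2}$. In particular,
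\begin{equation}\label{LP}
\|h\|_p^p+\sup_j\|\Psi_j^0h\|_p^p\lesssim\|h\|^p_{H^p}\lesssim\sum_j\|\Psi^0_jh\|_p^p,\qquad h\in L^2.
\end{equation}
If $\hat h$ is supported in $\{|\xi|\le2^{j+1}\}$, then Peetre's inequality gives
\begin{equation}\label{Peetre}
\Big\|\sup_{|y-\cdot|\le2^{-j}}|h(y)|\Big\|_p\lesssim\|h\|_p.
\end{equation}
Finally, for $f\in H_0$ and $\lambda>0$, the Calder\'on--Zygmund decomposition \cite[III.2.1]{St} gives
\begin{equation}\label{CZ}
f=g+b,\qquad|g|\lesssim\min(\mathcal Gf,\lambda),\qquad\|b\|^p_{H^p}\lesssim\int_{\{\mathcal Gf>\lambda\}}(\mathcal Gf)^p\,dx.
\end{equation}

\section{The critical exponent and a local uniqueness theorem}

All operators in this section are Euclidean, and we omit the superscript $0$.

\subsection{The critical exponent}

\begin{definition}\label{crit}
We say that $({\rm E}_p)$ holds if $\|f\|_{H^p}\lesssim\|\bR f\|_p$ for all $f\in H_0$, and hence by density for all $f\in H^p\cap L^2$. We set $p_{d,m}=\inf\{p\in(0,1]:({\rm E}_p)\text{ holds}\}$.
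\end{definition}

By \cite{SW,CZ,FS}, $({\rm E}_p)$ holds for $p>(d-1)/(d+m-1)$. The next lemma is a stability statement of the type studied in \cite{KM}. We prove it by the truncation method of Lewis \cite{Le}.

\begin{lemma}\label{open}
If $({\rm E}_p)$ holds, then $p>p_{d,m}$.
\end{lemma}

\begin{proof}
Let $f\in H_0$. Apply (\ref{CZ}) with the exponent $r=p/2$, and put
\[
A(\lambda)=\lambda^{p-r}\int_{\{\mathcal Gf>\lambda\}}(\mathcal Gf)^r+\lambda^{p-2}\int\min(\mathcal Gf,\lambda)^2.
\]
We have $g\in H^r\cap L^2\subset H^p$, and $\bR$ is bounded on $H^r$ and on $L^2$. Use $\min(a,\lambda)^p\le\lambda^{p-r}a^r$ for $a=\mathcal Gb$ and $a=|\bR b|$, and use $a^p\le\min(a,\lambda)^p+\lambda^{p-2}a^2$ for $a=|\bR g|$. This gives
\[
\int\min(\mathcal Gf,\lambda)^p\lesssim\|g\|_{H^p}^p+A(\lambda)\lesssim\|\bR g\|_p^p+A(\lambda)\lesssim\int\min(|\bR f|,\lambda)^p+A(\lambda).
\]
For $3p/4<q<p$ we integrate against $\lambda^{q-p-1}d\lambda$. Here
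\[
\int_0^\infty\min(a,\lambda)^p\lambda^{q-p-1}d\lambda=\frac{p\,a^q}{q(p-q)},\qquad\int_0^\infty A(\lambda)\lambda^{q-p-1}d\lambda\le C\|\mathcal Gf\|_q^q.
\]
Thus $\|\mathcal Gf\|_q^q\le C\|\bR f\|_q^q+C(p-q)\|\mathcal Gf\|_q^q$ with $C$ independent of $q$. Since $\mathcal Gf\in L^q$, $({\rm E}_q)$ follows for $q$ close to $p$.
\end{proof}

\subsection{Perturbed Cauchy--Riemann systems}

Let $\mathcal D$ be the constant coefficient operator for which $\mathcal Dw=0$ is the system (\ref{CR}) with $\kappa=0$. Put $B_4=B(0,4)\subset\RR^d$ and fix $L\ge2$. We consider smooth functions $U=(U_\sigma)_{\sigma\in G}$ on $[0,2L)\times B_4$, each $U_\sigma$ being a symmetric tensor of order $m$, that satisfy
\begin{equation}\label{pert}
\mathcal DU=\sum_{\alpha\in R_+}\frac{b_\alpha}{1+b_\alpha\langle\alpha,y\rangle}\,C_\alpha U,\qquad|b_\alpha|\le\frac1{10}.
\end{equation}
Here the $C_\alpha$ are fixed constant matrices, and all estimates below are uniform in the real parameters $b_\alpha$. We put $U^+(y)=\sup_{0<t<2L}|U(t,y)|$.

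\begin{theorem}\label{local}
Assume $({\rm E}_q)$, where $0<q\le1$. For every $\epsilon>0$ there is a constant $C$ such that all solutions of (\ref{pert}) satisfy
\[
|U(L,0)|^q\le C\int_{B_4}|U(0,y)|^q\,dy+\epsilon\int_{B_4}U^+(y)^q\,dy.
\]
\end{theorem}

Two consequences of (\ref{pert}) will be used. First, $\partial_tU=\mathcal AU$, where $\mathcal A$ is a first-order operator in $y$ with smooth coefficients independent of $t$. Second, the identity
\[
\Delta w_{lJ}=\sum_{j=0}^d\partial_j(\partial_jw_{lJ}-\partial_lw_{jJ})+\partial_l\sum_{j=0}^d\partial_jw_{jJ}
\]
shows that $\Delta U$ equals a first-order operator with analytic coefficients applied to $U$. Hence distributional solutions of (\ref{pert}) in open sets are real analytic \cite{MN}. Interior estimates, with the iteration used in Lemma \ref{submean}, give
\begin{equation}\label{int}
|U(Y)|^q\lesssim r^{-d-1}\int_{B(Y,r)}|U|^q\qquad\text{if }B(Y,r)\subset(0,2L)\times B_4.
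\end{equation}

For $j\ge0$, $s\ge0$ and $h=h(t,y)$ define
\[
[h]_j=\Big\|\sup_{t\ge0}\ \sup_{|y-\cdot|\le2^{-j}}|h(t,y)|\Big\|_q,\qquad\|h\|_{(s)}=\sup_{j\ge0}2^{js}[\Psi_jh]_j,
\]
where $\Psi_j$ acts in $y$. Let $k_j(y)=2^{jd}(1+2^j|y|)^{-M}$ with $M>d/q$. Splitting $\RR^d$ into cubes of diameter $2^{-j}$ and using the $q$-triangle inequality, we get
\begin{equation}\label{conv}
\big[k_j*\sup\nolimits_t|h(t,\cdot)|\big]_j\lesssim[h]_j.
\end{equation}
A {\em cutoff} is a function $\chi\in C_c^\infty([0,1)\times B_4)$.

\begin{lemma}\label{trace}
Let $U$ solve (\ref{pert}) and satisfy $\int_{B_4}(U^+)^q\le1$. Then for each $i\ge0$ the distributions $\partial_t^iU(t,\cdot)$, $0\le t\le1$, are bounded in $\mathscr D'(B_4)$, and $\|\chi U\|_{(0)}\lesssim1$ for every cutoff $\chi$. The bounds are uniform in $U$ and for $\chi$ in bounded sets of cutoffs.
\end{lemma}

\begin{proof}
Fix an integer $n>d/q$. Let $r\le1$ and $B(y,2r)\subset B_4$. Let $\phi$ be smooth and supported in $B(y,r)$, with $|\partial^\beta\phi|\le r^{-d-|\beta|}$ for $|\beta|\le n$. Put
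\[
h(t)=\int U(t,\cdot)\phi,\qquad A(y,r)=\Big(r^{-d}\int_{B(y,2r)}(U^+)^q\Big)^{1/q}.
\]
Since $\partial_t^iU=\mathcal A^iU$, integration by parts and (\ref{int}) give, for $0\le t\le1$, $0<\tau\le r$ and $i\le n$,
\[
|h^{(i)}(t+\tau)|\lesssim r^{-i}\sup_{B(y,r)}|U(t+\tau,\cdot)|\lesssim r^{-i}(r/\tau)^{d/q}A(y,r).
\]
Taylor's formula at the point $t+r$ now shows that
\begin{equation}\label{bump}
|h(t)|\lesssim\sum_{i<n}r^i|h^{(i)}(t+r)|+\int_0^r\tau^{n-1}|h^{(n)}(t+\tau)|\,d\tau\lesssim A(y,r).
\end{equation}
This proves the first assertion for $i=0$, and hence for all $i$.

Next take $r=c2^{-j}$, with $c$ small in terms of the support of $\chi$. Use a smooth partition of unity subordinate to balls $B(y_\nu,r)$ centred on a lattice of mesh comparable to $r$. Applying (\ref{bump}) to each piece gives
\[
|\Psi_j(\chi U)(t,y)|\lesssim\sum_\nu(1+2^j|y-y_\nu|)^{-M}A(y_\nu,r),
\]
where only the balls meeting the projection of ${\rm supp}\,\chi$ occur. Therefore $[\Psi_j(\chi U)]_j^q\lesssim\sum_\nu r^dA(y_\nu,r)^q\lesssim1$.
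\end{proof}

For a symmetric tensor $v$ of compactly supported distributions on $\RR^d$, put $Zv=v-\bR v_{\mathbf 0}$.

\begin{lemma}\label{fourier}
Let $w(t)$, $t\ge0$, be a smooth family of such tensors, supported in a fixed compact set and vanishing for $t\ge1$. Let $g=\mathcal Dw$. Then for $j\ge0$,
\[
\|\Psi_jZw(0)\|_q\lesssim2^{-j}[\Psi_jg]_j,\qquad[\Psi_jw]_j\lesssim\|\Psi_jw(0)\|_q+2^{-j}[\Psi_jg]_j.
\]
\end{lemma}

\begin{proof}
Take Fourier transforms in $y$, put $\theta=\xi/|\xi|$, and define
\[
e_{lJ}=\hat w_{lJ}+i\theta_l\hat w_{0J}\quad(1\le l\le d),\qquad v_J=\hat w_{0J}+i\sum_{l=1}^d\theta_l\hat w_{lJ}.
\]
Up to components of $\hat g$, we have $\partial_t\hat w_{lJ}=i\xi_l\hat w_{0J}$, $\partial_t\hat w_{0J}=-i\sum_l\xi_l\hat w_{lJ}$ and $i\xi_l\hat w_{nJ}=i\xi_n\hat w_{lJ}$. Hence $(\partial_t-|\xi|)e=a_1(\theta)\hat g$ and $(\partial_t+|\xi|)v=a_2(\theta)\hat g$ with polynomial matrices $a_1,a_2$. Consequently
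\[
e(t)=-\int_t^\infty e^{-(\tau-t)|\xi|}a_1\hat g(\tau)\,d\tau,\qquad
v(t)=e^{-t|\xi|}v(0)+\int_0^te^{-(t-\tau)|\xi|}a_2\hat g(\tau)\,d\tau.
\]
Since $2\hat w_{0J}=v_J-i\sum_l\theta_le_{lJ}$, the function $\hat w$ is a combination of $e$ and $v$ with coefficients polynomial in $\theta$. Also $e_{lJ}$ is the transform of $w_{lJ}-\mathcal R_lw_{0J}$. Using the symmetry of $w$ to remove the nonzero indices one at a time, we see that $\widehat{Zw}$ is such a combination of $e$ alone.

After a smooth cutoff to $|\xi|\asymp2^j$, a multiplier $e^{-\tau|\xi|}a(\theta)$ has a kernel bounded by $Ce^{-c2^j\tau}k_j$. Integration in $\tau$ produces the factor $2^{-j}$, and both estimates follow from (\ref{conv}) and (\ref{Peetre}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{local}]
Suppose that the theorem fails for some $\epsilon$. In view of (\ref{int}) there are solutions $U_n$, with parameters $b^{(n)}$, such that
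\[
\int_{B_4}(U_n^+)^q=1,\qquad\int_{B_4}|U_n(0,\cdot)|^q\to0,\qquad|U_n(L,0)|^q\ge\epsilon.
\]
By interior estimates, Lemma \ref{trace} and the Arzel\`a--Ascoli theorem, we may assume that $b^{(n)}\to b$ and that $U_n\to U$, both locally uniformly in $(0,2L)\times B_4$ and in $C^\infty([0,1];\mathscr D'(B_4))$. The limit solves (\ref{pert}) and $U(L,0)\ne0$. By Fatou's lemma, $\|\chi U\|_{(0)}<\infty$ for every cutoff.

Fix $\sigma\in G$ and a cutoff $\chi$, and put $w_n=\chi U_{n,\sigma}$ and $w=\chi U_\sigma$. By (\ref{pert}), each component of $\mathcal Dw$ is a finite sum of components of $U$ multiplied by cutoffs. The same holds for $\mathcal Dw_n$, with cutoffs in a bounded set.

{\em Step 1. Finite differences.} Let $K$ be an integer with $2K>d/q$. For $0<r\le1$ let $\delta_r$ be the multiplier $(\sum_{l=1}^d(1-\cos r\xi_l))^K$. It is a finite combination of translations, so it is bounded on $L^q$ uniformly in $r$, and it maps $C_c^\infty$ into $H^q$. By (\ref{Peetre}) and (\ref{conv}), rescaled when $l<0$,
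\begin{equation}\label{diff}
\|\Psi_l\delta_rh\|_q\lesssim\min(1,2^lr)^{2K}\|\Psi_lh\|_q,\qquad\|\Psi_jh\|_q\lesssim\|\Psi_j\delta_{2^{-j}}h\|_q.
\end{equation}
Put $\Sigma_r(v)=\sum_{l\in\ZZ}\|\Psi_l\delta_rZv\|_q^q$. For a symmetric tensor $v\in C_c^\infty$ we have $\delta_rv=\bR\delta_rv_{\mathbf 0}+\delta_rZv$. So $({\rm E}_q)$ and (\ref{LP}) give
\begin{equation}\label{key}
\|\delta_rv\|^q_{H^q}\lesssim\|\bR\delta_rv_{\mathbf 0}\|_q^q+\|\delta_rZv\|_{H^q}^q\lesssim\|v\|_q^q+\Sigma_r(v).
\end{equation}

By Lemmas \ref{trace} and \ref{fourier}, $\|\Psi_lZw_n(0)\|_q\lesssim2^{-l}$ for $l\ge0$. The Fourier transforms of $w_n(0)$ are bounded in $C^\infty$ of the closed unit ball, so scaling gives $\|\Psi_lZw_n(0)\|_q\lesssim2^{l(d-d/q)}$ for $l<0$. For each $l$, $\Psi_lZw_n(0)\to\Psi_lZw(0)$ in $\SW$. By (\ref{diff}) and dominated convergence in $l$,
\begin{equation}\label{sigma}
\Sigma_r(w_n(0)-w(0))\to0\qquad\text{for each }r.
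\end{equation}
Apply (\ref{key}) to $v=w_n(0)$ with $r=2^{-j}$, and let $n\to\infty$. Since $\|w_n(0)\|_q\to0$, (\ref{diff}) and (\ref{LP}) yield
\begin{equation}\label{gain}
\|\Psi_jw(0)\|_q^q\lesssim\Sigma_{2^{-j}}(w(0)),\qquad j\ge0.
\end{equation}

{\em Step 2. The trace of $U$ is smooth.} Assume that $\|\chi'U\|_{(s)}<\infty$ for all cutoffs $\chi'$, as we know for $s=0$. Then $\|\mathcal Dw\|_{(s)}<\infty$, and Lemma \ref{fourier} gives $\|\Psi_lZw(0)\|_q\lesssim2^{-l(s+1)}$ for $l\ge0$. Taking $2K>d/q+s+1$, we obtain
\[
\Sigma_r(w(0))\lesssim\sum_{l<0}(2^lr)^{2Kq}2^{ld(q-1)}+\sum_{l\ge0}\min(1,2^lr)^{2Kq}2^{-l(s+1)q}\lesssim r^{(s+1)q}.
\]
By (\ref{gain}) and the second estimate of Lemma \ref{fourier}, $\|w\|_{(s+1)}<\infty$. Since $\chi$ and $\sigma$ are arbitrary, induction gives $\|w\|_{(s)}<\infty$ for all $s$. As $\sup|h|\lesssim2^{jd/q}[h]_j$, it follows that $w(0)\in C_c^\infty$.

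{\em Step 3. The trace of $U$ is zero.} Apply (\ref{key}) to $w_n(0)-w_{n'}(0)$. By (\ref{sigma}), $\delta_1w_n(0)$ is a Cauchy sequence in $H^q$, and its limit is the distributional limit $\delta_1w(0)$. This limit belongs to $L^2$ by Step 2, so by (\ref{LP}) the convergence also holds in $L^q$. But $\|\delta_1w_n(0)\|_q\to0$. Hence $\delta_1w(0)=0$, and taking Fourier transforms gives $w(0)=0$.

Thus $U(0,\cdot)=0$ in $\mathscr D'(B_4)$. The extension of $U$ by zero to $t<0$ therefore solves (\ref{pert}) in $(-1,2L)\times B_4$ in the sense of distributions. It is real analytic, so it vanishes identically. This contradicts $U(L,0)\ne0$.
\end{proof}

\section{The Hardy spaces $\SH^p_{\kappa,m}$ and $H^p_{\kappa,m}$}

\begin{theorem}\label{max}
Let $0<p\le1$. The inequality
\begin{equation}\label{maxineq}
\|F_f^*\|_{L^p_\kappa}\lesssim\|f\|_{H^p_{\kappa,m}},\qquad f\in H_{\kappa,0},
\end{equation}
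holds if and only if $p>p_{d,m}$. In that case every $F\in\SH^p_{\kappa,m}$ satisfies $\|F^*\|_{L^p_\kappa}\lesssim\|F\|_{\SH^p_{\kappa,m}}$ and has non-tangential limits almost everywhere, and $f\mapsto F_f$ extends to an isomorphism of $H^p_{\kappa,m}$ onto $\SH^p_{\kappa,m}$.
\end{theorem}

The proof occupies the three subsections below.

\subsection{The maximal inequality}

\begin{lemma}\label{eps}
Assume $({\rm E}_q)$. For every $\epsilon>0$ there is a constant $C_\epsilon$ such that every system $F$ that is smooth up to $t=0$ satisfies, with $B=B(x,t)$,
\[
\bar F(t,x)^q\le\frac{C_\epsilon}{|B|_\kappa}\int_B\bar F(0,\cdot)^q\dw+\frac\epsilon{|B|_\kappa}\int_B\sup_{0<\tau<2t}\bar F(\tau,\cdot)^q\dw.
\]
\end{lemma}

\begin{proof}
Denote the two averages by $A_0$ and $A_1$. They are $G$-invariant in $x$, so it suffices to estimate $|F(t,x)|^q$. Let $0<\delta\le1/4$. Comparing Lebesgue measures, we find a constant $c\le1/4$, depending only on $R$ and $d$, and a point $z\in B(x,\delta t)$ such that
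\[
|\langle\alpha,z\rangle|\ge10\rho\quad\text{for all }\alpha\in R,\qquad\text{where }\rho=c\delta t.
\]
The gradient bound in Lemma \ref{submean} gives $|F(t,x)-F(t,z)|^q\le C\delta^qA_1$ with $C$ independent of $\delta$. Fix $\delta$ so that $C\delta^q\le\epsilon$.

Let $G$ act on each index of a tensor, fixing the $0$th coordinate. Following \cite[Section 6]{ADH}, put $F_\sigma(\tau,y)=\sigma^{-1}F(\tau,\sigma y)$. By the equivariance of the Dunkl operators each $F_\sigma$ is a system, and $F_\sigma(\tau,\sigma_\alpha y)=\sigma_\alpha F_{\sigma\sigma_\alpha}(\tau,y)$. Hence
\[
U(\tau,y)=\big(F_\sigma(\rho\tau,z+\rho y)\big)_{\sigma\in G}
\]
solves (\ref{pert}) with $b_\alpha=\rho/\langle\alpha,z\rangle$ and with matrices $C_\alpha$ depending only on $R$, $\kappa$ and $m$. Moreover $|U(\tau,y)|=\bar F(\rho\tau,z+\rho y)$.

We apply Theorem \ref{local} with $L=t/\rho=1/(c\delta)$ and a parameter $\epsilon'$. On $B(z,4\rho)\subset B$ the weight $W_\kappa$ is comparable to a constant, and $|B|_\kappa\le C_\delta|B(z,4\rho)|_\kappa$. Therefore $|F(t,z)|^q\le C_{\delta,\epsilon'}A_0+C'_\delta\epsilon'A_1$. Choosing $\epsilon'=\epsilon/C'_\delta$ proves the lemma, since $\epsilon$ is arbitrary.
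\end{proof}

Let $p>p_{d,m}$, and choose $q<p$ for which $({\rm E}_q)$ holds. For $F\in\SH^p_{\kappa,m}$ and $s,h>0$ put
\[
\mathcal N(x)=\sup_{|y-x|<t}(1+t/h)^{-1}\bar F(s+t,y).
\]
We first check that $\mathcal N\in L^p_\kappa$. Let $r=2^is$, $i\ge0$. If $r\le s+t\le2r$ and $|y-x|<t$, Lemma \ref{submean} gives
\[
\bar F(s+t,y)^p\lesssim\frac1{r|B(x,r)|_\kappa}\int_{r/2}^{3r}\int_{B(x,3r)}\bar F^p\dw\,d\tau.
\]
The integral in $x$ of the right-hand side is $O(\|F\|^p_{\SH^p_{\kappa,m}})$, and the weight $(1+t/h)^{-p}$ makes the sum over $i$ converge.

Let $\mathcal M$ be the uncentred Hardy--Littlewood maximal operator of $\omega_\kappa$. Since $1+\tau/h\le2(1+t/h)$ for $\tau<2t$, Lemma \ref{eps} applied to $F(s+\cdot,\cdot)$ gives
\[
\mathcal N^q\le C_\epsilon\mathcal M(\bar F(s,\cdot)^q)+2\epsilon\mathcal M(\mathcal N^q).
\]
The operator $\mathcal M$ is bounded on $L^{p/q}_\kappa$, so for small $\epsilon$ the last term can be absorbed. Letting $h\to\infty$, we obtain
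\[
\|F(s+\cdot,\cdot)^*\|_{L^p_\kappa}\lesssim\|F(s,\cdot)\|_{L^p_\kappa}
\]
uniformly in $s$. Letting $s\to0$ gives $\|F^*\|_{L^p_\kappa}\lesssim\|F\|_{\SH^p_{\kappa,m}}$ by Fatou's lemma. Taking $s=1$ and the system generated by $e^{|D|}f\in H_{\kappa,0}$ gives (\ref{maxineq}).

\subsection{A dense subclass of $\SH^p_{\kappa,m}$}

We keep $p>p_{d,m}$ and $F\in\SH^p_{\kappa,m}$, and fix an integer $K>N/p$. Since $\omega_\kappa$ is doubling, the maximal functions of $F$ over cones of any aperture are in $L^p_\kappa$. By Proposition \ref{known}(i), $F$ has non-tangential limits almost everywhere. By Lemma \ref{submean}, $|F(t,x)|\lesssim t^{-N/p}$. So for almost every $x$ the function $F(\cdot,x)$ is uniformly continuous and vanishes at infinity. By dominated convergence the systems
\[
F^s(t,x)=\sum_{i=0}^K(-1)^i\binom KiF(t+2s+i/s,x)
\]
tend to $F$ in $\SH^p_{\kappa,m}$ as $s\to0$.

Fix $s$ and put $f=F_{\mathbf 0}(s,\cdot)$. The system $F(s+\cdot,\cdot)$ is bounded, so it belongs to $\SH^1_{\kappa,m}$. Applying Proposition \ref{known}(ii) to one index at a time, we find
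\[
F^s(t,\cdot)=\bR(1-P_{1/s})^KP_{s+t}f.
\]
The symbol of $\bR(1-P_{1/s})^K$ satisfies the hypothesis of Lemma \ref{kernel} with exponent $K$. Let $Q$ run over the unit lattice cubes, with centres $y_Q$. By (\ref{ker2}), uniformly in $t\ge0$,
\[
\sum_j\int|\Phi_{s+t,j}(x,y)||f(y)|\dw(y)\le C_s\sum_Q(1+d(x,y_Q))^{-K}\sup_Q|f|.
\]
The proof of Lemma \ref{kernel} gives the same bound with $\sup_{t\ge0}$ taken inside the integral. The right-hand side is in $L^p_\kappa$, because $Kp>N$ and $\sum_Q|Q|_\kappa\sup_Q|f|^p<\infty$ by Lemma \ref{submean}. By dominated convergence, the functions
\[
f_n=\sum_{|j|\le n}(1-P_{1/s})^KP_s\Psi_j(f\chi_{B(0,n)})\in H_{\kappa,0}
\]
satisfy $F_{f_n}\to F^s$ in $\SH^p_{\kappa,m}$.

Thus the systems $F_f$ are dense, and $\|F_f\|_{\SH^p_{\kappa,m}}\asymp\|f\|_{H^p_{\kappa,m}}$ by (\ref{maxineq}). The space $\SH^p_{\kappa,m}$ is complete, since by Lemma \ref{submean} and (\ref{mean}) its Cauchy sequences converge locally uniformly with all derivatives. This proves the isomorphism.

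\subsection{Necessity of the condition $p>p_{d,m}$}

\begin{lemma}\label{blow}
Let $0<p\le1$, $2K>N/p$, $b\in C_c^\infty(\RR^d)$ and $g=\Delta^Kb$. For a regular point $z$ write $h_r(x)=h((x-z)/r)$, and put $f^r=(r^2\Delta_\kappa)^Kb_r$. Then:

{\rm(i)} there are $f_n\in H_{\kappa,0}$ with $\bR f_n\to\bR f^r$ in $L^p_\kappa$ and in $L^2_\kappa$;

{\rm(ii)} for $t>0$, $(P_{rt}f^r)(z+r\,\cdot)\to P^0_tg$ in $L^2_{\rm loc}$ as $r\to0$;

{\rm(iii)} for every bounded tensor-valued function $h$ with compact support,
\[
\lim_{r\to0}\frac1{r^dW_\kappa(z)}\int|\bR f^r-h_r|^p\dw=\int|\bR^0g-h|^p\,dx.
\]
\end{lemma}

\begin{proof}
For (i) take $f_n=\sum_{|j|\le n}\Psi_jf^r$. The sum of $\bR\Psi_jf^r$ over $j>n$ tends to zero in $\SW$. For $j<0$, $\bR\Psi_jf^r=2^{j(2K+N)}v_j(2^j\cdot)$ with $v_j$ bounded in $\SW$, so its $L^p_\kappa$ quasi-norm is $O(2^{j(2K+N-N/p)})$. This proves (i).

The map $J_rh=(W_\kappa(z)/W_\kappa)^{1/2}h_r$ is $(r^dW_\kappa(z))^{1/2}$ times a unitary map of $L^2(dx)$ onto $L^2_\kappa$. So the operators $A_j^r=J_r^{-1}(-irD_j)J_r$ are commuting self-adjoint operators. Near the orbit of $z$ the weight and the coefficients of $D_j$ are smooth. Hence $A^r_jh=-i\partial_jh+O(r)$ in $L^2$ for $h\in C_c^\infty$, and likewise $J_r^{-1}f^r\to g$ in $L^2$.

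As $C_c^\infty$ is a core for $-i\partial_j$, the resolvents converge strongly. By the Stone--Weierstrass theorem, $a(A^r)\to a(-i\partial)$ strongly for $a\in C_0(\RR^d)$. This extends to bounded $a$ that are continuous off the origin, because the vectors $\theta(-i\partial)h$ with $\theta\in C_c(\RR^d\setminus\{0\})$ are dense. Thus
\[
J_r^{-1}P_{rt}f^r\to P_t^0g,\qquad J_r^{-1}\bR f^r\to\bR^0g\qquad\text{in }L^2(dx),
\]
which proves (ii).

For fixed large $A$ and small $r$, the set $\{d(x,z)<Ar\}$ is the disjoint union of the balls $B(\sigma z,Ar)$, on which $W_\kappa/W_\kappa(z)\to1$ uniformly. By H\"older's inequality, the contribution of $B(z,Ar)$ to the left-hand side of (iii) tends to $\int_{B(0,A)}|\bR^0g-h|^p$. The other balls escape to infinity after rescaling, so their contribution tends to zero. For $d(x,z)\ge Ar$, (\ref{ker2}) with $t=0$ and $s=2K$ gives $|\bR f^r(x)|\lesssim(r/d(x,z))^{2K}$. This region contributes $O(A^{N-2Kp})$, and letting $A\to\infty$ proves (iii).
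\end{proof}

Assume now (\ref{maxineq}), and let $S\subset(0,\infty)$ be finite. By Lemma \ref{blow}(i) and Fatou's lemma,
\[
\big\|\max_{t\in S}|P_{rt}f^r|\big\|_{L^p_\kappa}\lesssim\|\bR f^r\|_{L^p_\kappa}.
\]
Let $r\to0$, using (ii) and (iii) with $h=0$, and then let $S$ increase to a dense set. We get $\|g\|_{H^p}\lesssim\|\bR^0g\|_p$ for $g\in\Delta^KC_c^\infty$. These functions are dense in $H^p$, since $\Delta^K:\SW\to H^p$ is continuous by (\ref{LP}) and its range contains $H_0$. So $({\rm E}_p)$ holds, and $p>p_{d,m}$ by Lemma \ref{open}. This completes the proof of Theorem \ref{max}.\qed

\section{Duality of $H^p_{\kappa,m}$ and $\BC^p_\kappa$}

In this section $0<p<1$, $\gamma=N(1/p-1)$, and $k>\gamma$ is an integer. The tent over a ball $B=B(x',r)$ is $T(B)=\{(t,x):|x-x'|\le r-t\}$.

Let $\Phi_{t,j}$ be as in Lemma \ref{kernel}, for the tensor-valued symbol $a(\xi)=(-|\xi|,i\xi)^{\otimes k}$. With $\nabla_{\tilde\kappa}$ acting in $(t,x)$, we have $\nabla_{\tilde\kappa}^kP_t(x,y)=\sum_j\Phi_{t,j}(x,y)$. By (\ref{ker2}) and (\ref{vol}),
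\begin{equation}\label{Pk}
\sum_j|\Phi_{t,j}(x,y)|\lesssim(t+d(x,y))^{-N-k}\le\Big(1+\frac{1+|x|}t\Big)^{N+k}(1+|y|)^{-N-k}.
\end{equation}

\begin{definition}\label{bmc}
A measurable function $\varphi$ belongs to $\BC^p_\kappa$ if

{\rm(i)} $\displaystyle\int_{\RR^d}|\varphi(x)|(1+|x|)^{-N-k}\dw(x)<\infty$;

{\rm(ii)} the function $\nabla^k_{\tilde\kappa}u_\varphi(t,x):=\int\nabla^k_{\tilde\kappa}P_t(x,y)\varphi(y)\dw(y)$ satisfies
\[
\|\varphi\|_{\BC^p_\kappa}^2:=\sup_B|B|_\kappa^{1-2/p}\iint_{T(B)}t^{2k-1}|\nabla^k_{\tilde\kappa}u_\varphi|^2\dw\,dt<\infty.
\]
Two functions are identified if their difference has norm zero.
\end{definition}

For $p=k=1$ this is the definition of $\BC_\kappa$ in \cite{JL}, and $k=1$ remains admissible for $p>N/(N+1)$. With Theorem \ref{max} available, the proof of duality follows the Euclidean pattern of \cite{DRS,Wa}.

\begin{lemma}\label{point}
If $\varphi$ satisfies {\rm(i)}, then $\|\varphi\|_{\BC^p_\kappa}\asymp\sup_{t,x}t^k|B(x,t)|_\kappa^{1-1/p}|\nabla^k_{\tilde\kappa}u_\varphi(t,x)|$.
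\end{lemma}

\begin{proof}
The kernel $\nabla^k_{\tilde\kappa}P_t(x,y)$ is $\tilde\kappa$-harmonic in $(t,x)$. By (\ref{Pk}) and Fubini's theorem, $\nabla^k_{\tilde\kappa}u_\varphi$ is continuous and satisfies (\ref{mean}). Lemma \ref{submean} with $q=2$ and $r=t/4$, together with the tents over the balls $B(\sigma x,2t)$, bounds the supremum by the norm. The converse holds because, by (\ref{vol}), $\int_0^r|B(x,t)|_\kappa^{2/p-2}dt/t\lesssim|B(x,r)|_\kappa^{2/p-2}$.
\end{proof}

\begin{lemma}\label{HL}
Every continuous $u$ on $\RR^{1+d}_+$ satisfies
$\iint|u(t,x)|\,|B(x,t)|_\kappa^{1/p-1}\dw\frac{dt}t\lesssim\|u^*\|_{L^p_\kappa}$.
\end{lemma}

\begin{proof}
Let $O_\lambda=\{u^*>\lambda\}$. If $|u(t,x)|>\lambda$, then $B(x,t)\subset O_\lambda$, so $x\in O_\lambda$ and $|B(x,t)|_\kappa\le|O_\lambda|_\kappa$. By (\ref{vol}) the left-hand side is at most a multiple of $\int_0^\infty|O_\lambda|_\kappa^{1/p}d\lambda$. It remains to insert $|O_\lambda|_\kappa^{1/p-1}\le(\|u^*\|_{L^p_\kappa}/\lambda)^{1-p}$.
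\end{proof}

\begin{theorem}\label{suff}
If $p_{d,m}<p<1$, $\varphi\in\BC^p_\kappa$ and $f\in H_{\kappa,0}$, then
\[
\Big|\int f\varphi\dw\Big|\lesssim\|\varphi\|_{\BC^p_\kappa}\|f\|_{H^p_{\kappa,m}}.
\]
\end{theorem}

\begin{proof}
Let $\partial_t^ku_\varphi$ be the component of $\nabla^k_{\tilde\kappa}u_\varphi$ with all indices zero. For fixed $t$, (\ref{Pk}) and Fubini's theorem give
\[
\int P_tf\,\partial_t^ku_\varphi(t,\cdot)\dw=\int\varphi\,(-|D|)^kP_{2t}f\dw.
\]
The function $|D|^kP_{2t}f$ decreases rapidly in $(t,x)$, and $\int_0^\infty t^{k-1}|\xi|^ke^{-2t|\xi|}dt=2^{-k}(k-1)!$. Hence
\[
\int f\varphi\dw=\frac{(-2)^k}{(k-1)!}\int_0^\infty\!\!\int t^{k-1}P_tf(x)\,\partial_t^ku_\varphi(t,x)\dw(x)\,dt.
\]
Now apply Lemma \ref{point}, Lemma \ref{HL} and (\ref{maxineq}), in this order.
\end{proof}

\begin{theorem}\label{nec}
For every continuous linear functional $\mathcal L$ on $H^p_{\kappa,m}$ there is $\varphi\in\BC^p_\kappa$ with $\|\varphi\|_{\BC^p_\kappa}\lesssim\|\mathcal L\|$ and $\mathcal Lf=\int f\varphi\dw$ for all $f\in H_{\kappa,0}$. It is unique as an element of $\BC^p_\kappa$.
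\end{theorem}

\begin{proof}
Let $\Psi_j(x,y)$ be the symmetric kernel of $\Psi_j$, and put $\varphi_j(x)=\mathcal L(\Psi_j(x,\cdot))$. Consider the Fr\'echet space of Schwartz functions with spectrum in $\{2^{j-1}\le|\xi|\le2^{j+1}\}$. The functional $\mathcal L$ is continuous on it, and $x\mapsto\Psi_j(x,\cdot)$ is a smooth map into it of polynomial growth. Hence $\varphi_j$ is smooth, and $\int f\varphi_j\dw=\mathcal L(\Psi_jf)$ for $f\in\SW$. By (\ref{ker1}) and the relation $\Psi_j(x,y)=2^{jN}\Psi_0(2^jx,2^jy)$,
\[
|\varphi_j(x)|\lesssim\|\mathcal L\|\,|B(x,2^{-j})|_\kappa^{1/p-1},\qquad
\sup_{|x|\le2^{-j}}|\partial^\beta\varphi_j(x)|\lesssim\|\mathcal L\|\,2^{j(|\beta|-\gamma)}.
\]
Let $\pi_j$ be the Taylor polynomial of $\varphi_j$ of degree $k-1$ at the origin, and fix $\gamma'$ with $\max(\gamma,k-1)<\gamma'<k$. Treating $2^j|x|\le1$ and $2^j|x|>1$ separately, we get $|\varphi_j(x)-\pi_j(x)|\lesssim\|\mathcal L\|2^{j(\gamma'-\gamma)}|x|^{\gamma'}$. For $j\ge0$, (\ref{vol}) gives $|\varphi_j(x)|\lesssim\|\mathcal L\|2^{-jd(1/p-1)}(1+|x|)^\gamma$. Therefore the series
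\[
\varphi=\sum_{j\ge0}\varphi_j+\sum_{j<0}(\varphi_j-\pi_j)
\]
converges absolutely with the majorant $C(1+|x|)^{\gamma'}$, and $\varphi$ satisfies (i). For $f\in H_{\kappa,0}$ the polynomials drop out, and $\int f\varphi\dw=\sum_j\mathcal L(\Psi_jf)=\mathcal Lf$.

Let now $\varphi$ be any function that satisfies (i) and represents $\mathcal L$. By (\ref{Pk}), $\nabla^k_{\tilde\kappa}u_\varphi(t,x)=\sum_j\mathcal L(\Phi_{t,j}(x,\cdot))$. Since $k>\gamma$, (\ref{ker1}) and (\ref{vol}) give
\[
|\nabla^k_{\tilde\kappa}u_\varphi(t,x)|\lesssim\|\mathcal L\|\sum_j\frac{2^{jk}|B(x,2^{-j})|_\kappa^{1/p-1}}{(1+2^jt)^M}\lesssim\|\mathcal L\|\,t^{-k}|B(x,t)|_\kappa^{1/p-1}.
\]
Lemma \ref{point} gives the norm estimate, and the case $\mathcal L=0$ gives uniqueness.
\end{proof}

Theorems \ref{max}, \ref{suff} and \ref{nec} combine into the main result.

\begin{theorem}\label{dual}
For every root system in $\RR^d$, every $\kappa\ge0$, every $m\ge1$ and every $p$ with $p_{d,m}<p<1$, the dual of $H^p_{\kappa,m}\cong\SH^p_{\kappa,m}$ is $\BC^p_\kappa$, with equivalent norms, under the pairing $\int f\varphi\dw$, $f\in H_{\kappa,0}$.
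\end{theorem}

Since $p_{d,m}\to0$ as $m\to\infty$, every $0<p<1$ is covered for some $m$. In particular, up to a natural isomorphism, $\BC^p_\kappa$ does not depend on $k$.

\section{Remarks on the critical exponent $p_{d,1}$}

In this section $m=1$ and $d\ge2$.

\subsection{The Stein--Weiss exponent is not critical}

\begin{theorem}\label{upper}
The inequality $({\rm E}_p)$ holds for $p=(d-1)/d$. Hence, by Lemma \ref{open}, $p_{d,1}<(d-1)/d$.
\end{theorem}

Let $p=(d-1)/d$, and let $F$ be a real Euclidean system. The matrix $\nabla F$ is symmetric and has trace zero. Where $F\ne0$ put $\nu=F/|F|$ and
\[
\mu(F)=\frac1p\Delta|F|^p=|F|^{p-2}\Big(|\nabla F|^2-\frac{d+1}d|(\nabla F)\nu|^2\Big),
\]
and put $\mu(F)=0$ elsewhere. The inequality $\mu(F)\ge0$ of \cite{SW} is the Cauchy--Schwarz inequality for the eigenvalues. Since $d\ge2$, a symmetric trace-free matrix $\mathsf M$ satisfies $|\mathsf M|^2=\frac{d+1}d|\mathsf M\nu|^2$ only if
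\begin{equation}\label{rigid}
\mathsf M=\lambda\big({\rm Id}-(d+1)\nu\otimes\nu\big)\qquad\text{for some }\lambda\in\RR.
\end{equation}
We shall exploit the rigidity of this condition.

A {\em box} is a set $S=[\ell,2\ell]\times Q$, where $Q$ is a closed dyadic cube of side $\ell$. Put
\[
a_S=\ell\max_S|\nabla F|,\qquad n_S=\max_S|F|,\qquad e_S=\ell^da_S^2(a_S+n_S)^{p-2}\le\ell^da_S^p,
\]
with $e_S=0$ if $a_S=0$. Let $\tau$ be a negative power of $2$. For a box $S_0=[\ell,2\ell]\times Q$, let $\mathcal C(S_0)$ be the family of boxes of side $\tau\ell$ whose bases lie in $Q$. Let $\Omega(S_0)=(\tau\ell/2,4\ell)\times Q'$, where $Q'$ is the open concentric triple of the dyadic parent of $Q$. The closure of $\Omega(S_0)$ is a finite union of boxes.

\begin{lemma}\label{decay}
There is $\tau=\tau(d)$ such that for every $\epsilon>0$ and every box $S_0$, with $\Omega=\Omega(S_0)$,
\[
\sum_{S\in\mathcal C(S_0)}e_S\le\frac12e_{S_0}+\epsilon\sum_{S\subset\overline\Omega}e_S+C_\epsilon\iint_\Omega t\,\mu(F)\,dx\,dt.
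\]
\end{lemma}

\begin{proof}
By scaling and symmetry we may take $S_0=[1,2]\times[0,1]^d$. Fix $\tau$ and $\epsilon$, and suppose that $F_n$ violates the inequality with $C_\epsilon=n$. Then $A_n=\max_{\overline\Omega}|\nabla F_n|>0$. All terms are homogeneous of degree $p$, so we may assume that $A_n+\max_{\overline\Omega}|F_n|=1$.

With this normalization $\sum_{S\subset\overline\Omega}e_S\ge c_\tau A_n^2$. The left-hand side is at most $CA_n^2$. This is clear if $A_n$ is bounded below, and for small $A_n$ it holds because $|F_n|\ge1/2$ on $\Omega$. Consequently $A_n^{-2}\iint_\Omega\mu(F_n)\to0$.

Along a subsequence, $A_n\to A$, and the harmonic functions $F_n$ and $\nabla F_n/A_n$ converge locally uniformly in $\Omega$ to limits $F$ and $\mathsf M$. For $S=S_0$ and for $S\in\mathcal C(S_0)$, the numbers $A_n^{-2}e_S$ converge to limits $\tilde e_S$, and
\begin{equation}\label{limit}
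\sum_{S\in\mathcal C(S_0)}\tilde e_S\ge\frac12\tilde e_{S_0}+c_\tau\epsilon.
\end{equation}
In particular $\mathsf M\not\equiv0$. Also (\ref{rigid}) holds wherever $F\ne0$.

Suppose that $A=0$. Then $F=\nu$ is a constant unit vector and $\tilde e_S=\ell^{d+2}\max_S|\mathsf M|^2$. Since ${\rm Id}-(d+1)\nu\otimes\nu$ is invertible, the relations $\partial_i\mathsf M_{jl}=\partial_j\mathsf M_{il}$ force $\lambda$ to be constant. So the left-hand side of (\ref{limit}) equals $\tau^2\tilde e_{S_0}$.

Suppose that $A>0$. Then $\nabla F=A\mathsf M$ and $\tilde e_S=A^{-2}e_S(F)$. Take a ball on which neither $F$ nor $\nabla F$ vanishes. By (\ref{rigid}), the Jacobian matrix of $|F|^{-1-1/d}F$ is a nonzero scalar multiple of the identity there, and equality of mixed derivatives shows that the scalar is constant. Hence
\[
F(X)=c\,(X-X_0)|X-X_0|^{-d-1}
\]
on that ball, and by analyticity on $\Omega\setminus\{X_0\}$. It follows that $X_0\notin\Omega$. For the boxes in (\ref{limit}) we thus have $\rho_S:={\rm dist}(X_0,S)\ge\ell/2$, and so
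\[
e_S(F)\asymp|c|^p\ell^{d+2}\rho_S^{-d-1}
\]
with constants depending only on $d$. If $\rho_{S_0}\ge10d$, the sum over $\mathcal C(S_0)$ is $O(\tau^2e_{S_0})$. Otherwise $e_{S_0}\asymp|c|^p$. The boxes of $\mathcal C(S_0)$ lie in a single horizontal layer, so $\sum\rho_S^{-d-1}\lesssim\tau^{-d-1}$, and the sum is $O(\tau e_{S_0})$.

In all cases the left-hand side of (\ref{limit}) is at most $C_d\tau\tilde e_{S_0}$. This is a contradiction if $C_d\tau\le1/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{upper}]
It suffices to consider a real $f\in H_0$ and its system $F$. By rapid decrease, $\mathcal E=\sum_Se_S$ is finite. Sum Lemma \ref{decay} over all $S_0$. Each box lies in exactly one family $\mathcal C(S_0)$, and the closures of the sets $\Omega(S_0)$ have bounded overlap. For small $\epsilon$ we therefore get
\[
\mathcal E\lesssim\iint_{\RR^{1+d}_+}t\,\mu(F)\,dx\,dt\lesssim\|\bR^0f\|_p^p.
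\]
For the second inequality, put $v=(|F|^2+\eta)^{p/2}-\eta^{p/2}$. This function is subharmonic and rapidly decreasing, so $\iint t\Delta v=\int v(0,\cdot)\le\|\bR^0f\|_p^p$, and Fatou's lemma applies as $\eta\to0$.

Let $F^{**}$ be the maximal function of $F$ over cones of a sufficiently large aperture. If $S$ meets the cone $\Gamma(x)=\{(t,y):|y-x|<t\}$, then $a_S+n_S\lesssim F^{**}(x)$. So the area integral $\mathcal Sf$ satisfies
\[
\mathcal Sf(x)^2\lesssim\sum_{S\cap\Gamma(x)\ne\emptyset}a_S^2\lesssim F^{**}(x)^{2-p}\sum_{S\cap\Gamma(x)\ne\emptyset}\ell_S^{-d}e_S,
\]
where $\ell_S$ is the side of $S$. The last sum has integral $O(\mathcal E)$. By H\"older's inequality,
\[
\|f\|_{H^p}^p\lesssim\|\mathcal Sf\|_p^p\lesssim\|f\|_{H^p}^{p(1-p/2)}\mathcal E^{p/2}.
\]
Thus $\|f\|^p_{H^p}\lesssim\mathcal E\lesssim\|\bR^0f\|_p^p$.
\end{proof}

\subsection{Small exponents}

The mechanism of the next proof is Wolff's \cite{Wo}, and the test function is that of Aleksandrov and Kargaev \cite{AK}; see also \cite{BW}. No novelty is claimed for the case $\kappa=0$.

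\begin{theorem}\label{lower}
If $0<p<(d-1)/(d+1)$, then $\bR H_{\kappa,0}$ is dense in $L^p_\kappa(\RR^d;\CC^{d+1})$. Hence the dual of $H^p_\kappa$ is $\{0\}$, and $p_{d,1}\ge(d-1)/(d+1)$.
\end{theorem}

\begin{proof}
{\em Step 1. Periodic systems.} Let $e_0,\dots,e_d$ be the standard basis of $\CC^{d+1}$, and put $\Theta(w)=|w_0|^p+A\sum_{j\ge1}|w_j|^p$. We claim that for some $A>0$ and $\theta<1$ there are trigonometric polynomials $v^0,\dots,v^d$ of mean zero on $\TT^d=\RR^d/\ZZ^d$ with
\begin{equation}\label{corr}
\int_{\TT^d}\Theta(e_i+\bR^0v^i)\,dx\le\theta\,\Theta(e_i),\qquad0\le i\le d.
\end{equation}
For $i\ge1$ take $v^i=\cos2\pi x_i$. Then $e_i+\bR^0v^i=(\cos2\pi x_i)e_0+(1+\sin2\pi x_i)e_i$. Since $\int_0^1(1+\sin2\pi s)^pds<1$, (\ref{corr}) holds for large $A$, which we now fix.

For $i=0$, let $\eta_\epsilon$ be a smooth periodic approximate identity supported within $\epsilon$ of $\ZZ^d$. Take $v=c|D|\eta_\epsilon$, so that $\mathcal R^0_jv=-c\,\partial_j\eta_\epsilon$. The ball $|x|\le2\epsilon$ contributes $O(\epsilon^{d-(d+1)p})=o(1)$ to the integral. Outside it, $\mathcal R_j^0v=0$ and $|v|\lesssim|x|^{-d-1}$. Given $\delta>0$, choose $c$ so that $v\to-\delta^{d+1}\sum_{n\in\ZZ^d}|x-n|^{-d-1}$ there. As $\epsilon\to0$, the integral in (\ref{corr}) then tends to
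\[
I_\delta=\int_{\TT^d}\Big|1-\delta^{d+1}\sum_n|x-n|^{-d-1}\Big|^pdx.
\]
By dominated convergence, $\delta^{-d}(I_\delta-1)\to\int_{\RR^d}(|1-|y|^{-d-1}|^p-1)\,dy$ as $\delta\to0$. With $a=d/(d+1)$, this limit is a positive multiple of
\[
\int_0^\infty(|1-s|^p-1)s^{-a-1}ds=\frac pa\int_0^1(1-s)^{p-1}(s^{a-p-1}-s^{-a})\,ds.
\]
Here we integrated by parts and replaced $s$ by $1/s$ on $(1,\infty)$. The last integral is negative, because $p<2a-1$. So $I_\delta<1$ for small $\delta$. Fixing a small $\epsilon$ and truncating the Fourier series of $v$ proves (\ref{corr}).

{\em Step 2. The case $\kappa=0$.} Let $X$ be the closure of $\bR^0H_0$ in $L^p$, and measure distances by $\int\Theta$. Let $h=(h_0,\dots,h_d)$ consist of Schwartz functions with compact spectrum. For large $\lambda$ we have $h_iv^i(\lambda\,\cdot)\in H_0$. Expanding the Riesz symbols about the frequencies of $v^i(\lambda\,\cdot)$ shows that
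\[
\bR^0\big(h_iv^i(\lambda\,\cdot)\big)-h_i(\bR^0v^i)(\lambda\,\cdot)\to0\quad\text{in }L^p\text{ as }\lambda\to\infty.
\]
Therefore
\[
{\rm dist}(h,X)\le\lim_{\lambda\to\infty}\sum_i\int|h_i(x)|^p\,\Theta\big(e_i+(\bR^0v^i)(\lambda x)\big)\,dx\le\theta\int\Theta(h).
\]
By density this holds for every $h\in L^p$. Applying it to $h-h'$ with $h'\in X$ gives ${\rm dist}(h,X)\le\theta\,{\rm dist}(h,X)$. Hence $X=L^p$.

{\em Step 3. General $\kappa$.} Let $X_\kappa$ be the closure of $\bR H_{\kappa,0}$ in $L^p_\kappa$. Fix $e\in\CC^{d+1}$, $\epsilon>0$ and an integer $K$ with $2K>N/p$. By Step 2 and the density of $\Delta^KC_c^\infty$ in $H^p$, there is $g\in\Delta^KC_c^\infty$ with $\|\bR^0g-e\chi_{B(0,1)}\|_p^p<\epsilon|B(0,1)|$. By Lemma \ref{blow}, every sufficiently small ball $B$ about a given regular point satisfies
\[
\inf_{h\in X_\kappa}\|e\chi_B-h\|^p_{L^p_\kappa}\le\epsilon|B|_\kappa.
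\]
By Vitali's covering theorem the same inequality holds with any bounded open set $O$ in place of $B$. Letting $\epsilon\to0$ gives $e\chi_O\in X_\kappa$, so $X_\kappa$ is the whole space.

Since $p<1$ and $\omega_\kappa$ has no atoms, this space has no nonzero continuous linear functional. On the other hand, for $p>p_{d,1}$ the functional $f\mapsto P_1f(0)$ is continuous by (\ref{maxineq}). This gives the bound on $p_{d,1}$.
\end{proof}

\end{document}
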